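\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bb}{\langle\!\langle}
\newcommand{\kk}{\rangle\!\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Matrix products and pipe configurations\\ for the Brauer loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brauer loop model is a Markov chain on chord diagrams whose stationary weights are the degrees of certain algebraic varieties. We construct its stationary state from a product of conjugation matrices, for any number of points. We deduce that every weight counts coloured pipe configurations on a triangle with a prescribed connectivity. This is a Razumov--Stroganov correspondence for crossing loops. Earlier rules covered only the diagrams that come from permutations.
\end{abstract}

\section{Introduction}

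Some Markov chains with simple local rules have stationary weights that count combinatorial objects. For the multi-species totally asymmetric exclusion process, these objects are the multiline queues of Ferrari and Martin \cite{FM}. For the Temperley--Lieb chain on noncrossing chord diagrams they are fully packed loops, as conjectured by Razumov and Stroganov \cite{RS} and proved by Cantini and Sportiello \cite{CS}. Allowing the chords to cross leads to the Brauer loop model \cite{MNR}. De Gier and Nienhuis \cite{GN} observed that its stationary weights are again integers, and recognized among them the degrees of the commuting variety and of related varieties introduced by Knutson \cite{K}. Di Francesco and Zinn-Justin \cite{DZ} computed the weights by a recursion involving divided differences. Knutson and Zinn-Justin \cite{KZ1,KZ2} identified all of them with the degrees of the components of the Brauer loop scheme.

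These results leave open the question of which objects replace the fully packed loops. Garbali and Zinn-Justin \cite{GZ} found a lattice path formula for the degree of the commuting variety. The generic pipe dreams of Knutson and Zinn-Justin \cite{KZ3} give the weight of any \emph{permutation diagram}, in which each chord joins $\{1,\dots,n\}$ to $\{n+1,\dots,2n\}$. Together with their rotations, these are at most $n\cdot n!$ of the $(2n-1)!!$ diagrams on $2n$ points, an exponentially small fraction. To our knowledge, no positive rule was known for a general diagram.

Here we give such a rule for all diagrams, on an even or odd number of points, including spectral parameters and an arbitrary loop weight. Our construction resembles Arita and Mallick's solution of an inhomogeneous exclusion process \cite{AM}, which builds on \cite{AAMP}. There a local relation produces a matrix product operator that adds one species and intertwines two dynamics. A product of these conjugation matrices lifts a trivial state to the stationary one, and is then read as a graphical algorithm. We assign two species to each chord, and correlate the species added by the $m$th matrix with the initial content of site $m$. This correlation is what reaches the diagrams beyond permutations. The resulting tiles and their weights are those of \cite{KZ3}. The proof uses neither the geometry nor the previously known solution.

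Section \ref{sec:def} defines the model, and section \ref{sec:mpa} constructs its stationary state as a matrix product. Section \ref{sec:pipes} states the counting rule \eqref{main}, our main result, and derives it from the matrix product. Section \ref{sec:conc} discusses consequences and remaining questions. Two identities are proved in the appendices.

\section{Definition of the model}\label{sec:def}

Place $N\ge3$ points $1,\dots,N$ on a circle and put
\[
n=\lfloor N/2\rfloor,\qquad \ell=N-n .
\]
A \emph{chord diagram} is an involution $\pi$ of these points with $n$ two-cycles, called chords. When $N$ is odd, one point is unmatched. For each $i$ modulo $N$ there are two moves.
\begin{itemize}
\item With rate $1$, the move $f_i$ exchanges the points $i$ and $i+1$, that is, it conjugates $\pi$ by their transposition.
\item With rate $2$, the move $e_i$ joins $i$ to $i+1$ and joins their former partners to each other. If one of the two points was unmatched, the partner of the other becomes unmatched. If $\pi(i)=i+1$, nothing changes.
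\end{itemize}
The Markov matrix is
\begin{equation}
M=\sum_{i=1}^N(2e_i+f_i-3).
\end{equation}
The moves $f_i$ connect all diagrams, so the stationary state is unique. It is invariant under the rotation $\rho$ that sends each point $i$ to $i+1$. Let $\pi_0$ have the chords $\{r,\ell+r\}$, $1\le r\le n$. We call $\pi_0$ and its rotations \emph{maximally crossing}, and normalize the stationary weights $\Psi_\pi$ by $\Psi_{\pi_0}=1$. For example, for $N=4$ the diagrams $(12)(34)$, $(14)(23)$, $(13)(24)$ have weights $3,3,1$.

We shall solve the inhomogeneous problem introduced in \cite{DZ,KZ2}. Take indeterminates $A,B,z_1,\dots,z_N$ and set
\[
h=A+B,\qquad z_{i+N}=z_i+A-B,\qquad u_i=z_i-z_{i+1}.
\]
For $i<N$ let $\tau_i$ exchange $z_i$ and $z_{i+1}$. Let $\sigma$ replace every $z_i$ by $z_{i+1}$. We now let $e_i$ multiply a diagram with $\pi(i)=i+1$ by the loop weight $2B/h$. The problem is to find $|\psi\rangle=\sum_\pi\psi_\pi|\pi\rangle$ such that
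\begin{gather}
(h-u_i)(A+u_i)\,\tau_i|\psi\rangle
=\big[(A-u_i)(h+u_if_i)+hu_ie_i\big]|\psi\rangle
\qquad(1\le i<N),\label{exchange}\\
\psi_{\rho\pi}=\sigma\psi_\pi .\label{rotation}
\end{gather}
Equation \eqref{rotation} says that $\sigma|\psi\rangle=\rho^{-1}|\psi\rangle$. Since conjugation by $\rho$ raises the indices of $e_i$ and $f_i$, applying $\sigma$ to \eqref{exchange} raises $i$ by one. Given \eqref{rotation}, it is therefore enough to prove \eqref{exchange} for $i=1$.

The Markov chain corresponds to $A=B=1$. In that case $\sigma$ is a cyclic shift, and \eqref{exchange} also follows for $i=N$, with $\tau_N$ exchanging $z_N$ and $z_1$. Suppose that $|\psi\rangle$ is regular at $z=0$. Differentiating \eqref{exchange} with respect to $z_i$ at this point gives
\begin{equation}\label{telescope}
(2e_i+f_i-3)|\psi\rangle
=2\frac{\partial|\psi\rangle}{\partial z_{i+1}}
-2\frac{\partial|\psi\rangle}{\partial z_i}\qquad(z=0).
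\end{equation}
The right-hand sides cancel around the circle. Hence $M|\psi\rangle=0$ at $z=0$.

\section{Matrix product Ansatz}\label{sec:mpa}

\subsection{Conjugation matrices}

We use $N$ letters, listed in the reference order
\[
w_0=a_1\cdots a_n\,c\,b_1\cdots b_n .
\]
Here and below, anything involving $c$ is omitted when $N$ is even. A \emph{word} is a rearrangement of $w_0$, and $s_iw$ is the word $w$ with positions $i$ and $i+1$ exchanged.

Let $V$ have a basis consisting of these letters and a vacancy $0$. We write $P_{ij}$ for the permutation of the $i$th and $j$th copies of $V$, and put $L_{ij}(x)=hP_{ij}-x$. Our local relation is Yang's relation \cite{Y},
\begin{equation}\label{local}
\big(h-(x-x')P_{12}\big)L_{10}(x)L_{20}(x')
=L_{10}(x')L_{20}(x)\big(h-(x-x')P_{12}\big).
\end{equation}
It is checked in appendix \ref{app:local}. To first order in $x-x'$ it reads
\[
[P_{12}-1,\,L_{10}L_{20}]=\widehat L_{10}L_{20}-L_{10}\widehat L_{20},
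\qquad \widehat L=-h .
\]
This is the hat relation of \cite{AM}, written for the multi-species symmetric exclusion process.

Taking the copy $0$ as an auxiliary space with basis $|\gamma\kk$, we define operators on $V^{\otimes N}$ by
\begin{equation}
C_\gamma(\zeta)=\bb0|\,L_{10}(A+z_1-\zeta)\cdots L_{N0}(A+z_N-\zeta)\,|\gamma\kk .
\end{equation}
For $\gamma\ne0$, the matrix $C_\gamma$ removes a vacancy and adds a particle of species $\gamma$. Equation \eqref{local} gives the conjugation relation
\begin{equation}\label{conj}
(h-u_iP_{i,i+1})\,C_\gamma(\zeta)=C'_\gamma(\zeta)\,(h-u_iP_{i,i+1}),
\end{equation}
where the prime means that $z_i$ and $z_{i+1}$ are exchanged at fixed $\zeta$.

We can also use \eqref{local} with $1,2$ as two auxiliary spaces and $0$ as the site $k$, taking $x=A+z_k-\zeta'$ and $x'=A+z_k-\zeta$. Apply it successively for $k=1,\dots,N$, and take the element between $\bb0,0|$ and $|\gamma,\gamma'\kk$. With $v=\zeta-\zeta'$, this yields
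\begin{equation}\label{commute}
(h-v)\,C_\gamma(\zeta')C_{\gamma'}(\zeta)
=h\,C_\gamma(\zeta)C_{\gamma'}(\zeta')-v\,C_{\gamma'}(\zeta)C_\gamma(\zeta').
\end{equation}

Our Ansatz is the vector
\begin{equation}\label{ansatz}
|Z\rangle=\sum C_{\gamma_1}(z_1)\cdots C_{\gamma_N}(z_N)\,|\beta_1\cdots\beta_N\rangle ,
\end{equation}
where, independently for each $m$,
\begin{equation}\label{pairs}
(\gamma_m,\beta_m)\in\{(0,0),\,(a_1,b_1),\dots,(a_n,b_n),\,(0,c)\}.
\end{equation}
Apply $h-u_iP_{i,i+1}$ to \eqref{ansatz} and move it to the right by \eqref{conj}. There $P_{i,i+1}$ exchanges $\beta_i$ and $\beta_{i+1}$. The range of summation is invariant under exchanging the $i$th and $(i+1)$st pairs, so we may exchange $\gamma_i$ and $\gamma_{i+1}$ instead. The $i$th and $(i+1)$st matrices then appear in the combination
\[
h\,C'_{\gamma_i}(z_i)C'_{\gamma_{i+1}}(z_{i+1})
-u_i\,C'_{\gamma_{i+1}}(z_i)C'_{\gamma_i}(z_{i+1}).
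\]
By \eqref{commute} this equals $(h-u_i)C'_{\gamma_i}(z_{i+1})C'_{\gamma_{i+1}}(z_i)$. We conclude that
$(h-u_iP_{i,i+1})|Z\rangle=(h-u_i)\tau_i|Z\rangle$. For the components $Z(w)=\langle w|Z\rangle$, this means
\begin{equation}\label{cov}
Z(s_iw)=T_iZ(w),\qquad T_i=\tau_i+h\partial_i,\qquad
\partial_i=u_i^{-1}(1-\tau_i).
\end{equation}
The $T_i$ are the familiar operators of the degenerate affine Hecke algebra \cite{L}. They commute with multiplication by $\tau_i$-invariant functions, and satisfy
\begin{equation}\label{T}
T_i^2=1,\qquad 1-T_i=(u_i-h)\partial_i,\qquad
-T_i(A+z_{i+1}-\zeta)=B-z_i+\zeta
\end{equation}
for any $\zeta$ independent of $z_i$ and $z_{i+1}$.

\subsection{The reference word}\label{sec:ref}

Expanding the matrix products writes $Z(w)$ as a sum over labellings of the edges of an $N\times N$ array of cells. Rows are numbered downwards and columns from left to right. The left boundary carries $w$, the top carries vacancies, the bottom carries $\gamma$, and the right boundary carries $\beta$. Each letter traces a pipe that moves right or down. Put
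\[
x_{ij}=A+z_i-z_j,\qquad y_{ij}=h-x_{ij}=B-z_i+z_j .
\]
The cell $(i,j)$ is of one of three kinds.
\begin{itemize}
\item An \emph{empty} cell contains no pipe and has weight $y_{ij}$.
\item A \emph{straight} cell contains a horizontal pipe, a vertical pipe, or both crossing each other. It has weight $-x_{ij}$.
\item A \emph{turning} cell contains an elbow from left to bottom, an elbow from top to right, or both. It has weight $h$.
\end{itemize}

For $w=w_0$ there is just one configuration. The pipes entering rows $n+1,\dots,N$ must leave on the right. Going upwards from row $N$, we see that each of them runs straight, since after a turn it would cross all lower rows and leave at the bottom. By \eqref{pairs}, the pipe $a_r$ then leaves row $n$ downwards in column $\ell+r$. Thus the $n$ pipes $a_r$ fill the top $n$ rows and run straight through the first $\ell$ columns. Next, $a_1$ must turn in cell $(1,\ell+1)$ and descend that column, crossing all the other pipes. The same holds in turn for $a_2,\dots,a_n$. Therefore
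\begin{equation}\label{base}
Z(w_0)=\varepsilon K_n,\qquad
K_k=h^k\prod_{j-i<N-k}x_{ij}\prod_{j-i>N-k}y_{ij},
\end{equation}
where $\varepsilon=\pm1$ and the indices $i,j$ range over $1,\dots,N$.

\subsection{General chord diagrams}

Given $\pi$, number its chords. Write $a_r$ at the smaller end of the $r$th chord, $b_r$ at its larger end, and $c$ at the unmatched point. Call this word $w$, and let $\sgn(w)$ be its sign as a rearrangement of $w_0$. We claim that
\begin{equation}\label{psi}
\psi_\pi=\frac{\varepsilon\,\sgn(w)\,Z(w)}{h^nD},\qquad
D=\prod_{1\le j\le i\le N}x_{ij},
\end{equation}
solves \eqref{exchange} and \eqref{rotation}. Renumbering the chords is an even permutation of the letters and preserves \eqref{pairs}, so $\psi_\pi$ is well defined. We verify the claim in three steps.

\medskip\noindent(i) \emph{Components with $\pi(i)\ne i+1$.}
In this case $s_iw$ is a word for $f_i\pi$. The product $(A+u_i)D$ is $\tau_i$-invariant. Setting $\chi_\pi=\psi_\pi/(A+u_i)$, we thus obtain from \eqref{cov}
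\begin{equation}\label{f}
\chi_{f_i\pi}=-T_i\chi_\pi .
\end{equation}
After multiplication by $u_i(A^2-u_i^2)$, this is the $\pi$-component of \eqref{exchange}. The term with $e_i$ does not contribute to that component.

\medskip\noindent(ii) \emph{Rotation.}
We first show that every maximally crossing diagram satisfies
\begin{equation}\label{max}
\psi_\pi=\prod_{i=1}^N\ \prod_{\substack{1\le s\le n\\ \pi(i)\not\equiv i+s\ ({\rm mod}\ N)}}(A+z_i-z_{i+s}).
\end{equation}
For $\pi_0$ this follows from \eqref{base}, because $y_{ij}=A+z_j-z_{i+N}$. If $N$ is even, there is no other maximally crossing diagram.

If $N$ is odd, let $\pi^{(d)}$ be the one with unmatched point $d$. Its chords are $\{d+r,d+r+n\}$ modulo $N$, for $1\le r\le n$. Hence $\pi_0=\pi^{(n+1)}$ and $\pi^{(d+1)}=f_d\pi^{(d)}$. For $1\le d<N$ put $\zeta=z_{d+n+1}$. The right-hand sides of \eqref{max} for $\pi^{(d)}$ and $\pi^{(d+1)}$ are
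\[
(A+u_d)(B-z_d+\zeta)\,S\qquad\text{and}\qquad
(A+u_d)(A+z_{d+1}-\zeta)\,S .
\]
The common factor $S$ is $\tau_d$-invariant. Indeed, its factors involving $z_d$ or $z_{d+1}$ form the pairs $(A+z_d-z_k)(A+z_{d+1}-z_k)$ for $d+2\le k\le d+n$, and $(A+z_k-z_d)(A+z_k-z_{d+1})$ for $d-n<k<d$. By \eqref{T} the two products obey \eqref{f}. So \eqref{max} propagates from $d=n+1$ to every $d$.

Formula \eqref{max} proves \eqref{rotation} for the maximally crossing diagrams. Suppose that \eqref{rotation} holds for $\pi$, and let $i\le N-2$. Then it holds for $f_i\pi$: either $f_i\pi=\pi$, or we apply \eqref{f} at $i$ to $\pi$ and at $i+1$ to $\rho\pi$, using $\sigma T_i=T_{i+1}\sigma$. The moves $f_1,\dots,f_{N-2}$ have a single orbit for even $N$. For odd $N$ they have two, according to whether $N$ is matched. Each orbit contains a maximally crossing diagram, so \eqref{rotation} holds for all $\pi$.

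\medskip\noindent(iii) \emph{Components with $\pi(i)=i+1$.}
By (ii) we only need $i=1$, and we write $u=u_1$. Since $(A-u)(h+u)+2Bu=(h-u)(A+u)$, the $\pi$-component of \eqref{exchange} is equivalent to
\begin{equation}\label{e}
(u-h)(A+u)\,\partial_1\psi_\pi
=h\sum_{\pi'\ne\pi,\ e_1\pi'=\pi}\psi_{\pi'} .
\end{equation}
The diagrams in the sum form pairs $\{\pi',f_1\pi'\}$. There is one pair for each other chord $\{j<k\}$ of $\pi$, and we choose its representative $\pi'$ to have the chords $\{1,j\}$ and $\{2,k\}$. If $\pi$ has an unmatched point $j$, there is one more pair, whose representative has the chord $\{1,j\}$ and leaves $2$ unmatched. By \eqref{f} and \eqref{T},
\[
\psi_{\pi'}+\psi_{f_1\pi'}=(A+u)(u-h)\,\partial_1\chi_{\pi'} .
\]
Thus \eqref{e} says that $\psi_\pi-h\sum\chi_{\pi'}$ is $\tau_1$-invariant, where the sum is over the representatives.

Choose the word $w$ of $\pi$ to begin with $a_1b_1$. Write $w^{\alpha\beta}$ for $w$ with the letters $\alpha$ and $\beta$ exchanged. The representatives have the words $w^{b_1\alpha}$ with $\alpha\in\{a_2,\dots,a_n,c\}$, all of sign $-\sgn(w)$. After multiplication by the invariant factor $h^n(A+u)D$, equation \eqref{e} becomes
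\begin{equation}\label{sym}
\partial_1\Big[(A+z_1-z_2)Z(w)+h\sum_{\alpha\in\{a_2,\dots,a_n,c\}}Z(w^{b_1\alpha})\Big]=0 .
\end{equation}
This identity is derived from \eqref{cov} and \eqref{base} in appendix \ref{app:sym}, which completes the verification.

\medskip
At $A=B=1$ and $z=0$ the denominator in \eqref{psi} is nonzero, and \eqref{max} equals $1$. By \eqref{telescope}, the stationary weights are therefore
\begin{equation}\label{stat}
\Psi_\pi=\psi_\pi\big|_{A=B=1,\ z=0}.
\end{equation}

\section{Graphical construction of the stationary state}\label{sec:pipes}

The matrix product contains minus signs and is divided by $D$. We now state a rule that involves neither, and then prove that it gives the same weights.

\subsection{Pipe configurations on a triangle}

\begin{itemize}
\item[(i)] Take the triangle of cells $(i,j)$ with $1\le i<j\le N$. Pipe $i$ enters row $i$ from the left. Row $N$ has no cells, so pipe $N$ leaves at once through its right end. No pipe enters from the top.
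\item[(ii)] Fill the triangle with empty, straight and turning cells so that the pipes continue across the edges. Each pipe leaves through the bottom of a column or the right end of a row.
\item[(iii)] Call the configuration \emph{admissible} if two conditions hold. First, exactly $n$ pipes leave through the bottom, all in columns $m\le2n$. Second, whenever pipe $i$ leaves through the bottom of column $m$, some pipe $j>i$ leaves through the right end of row $m$.
\item[(iv)] Join each such pair $i,j$ by a chord. This assigns a chord diagram $\pi(G)$ to every admissible configuration $G$. For odd $N$ its unmatched point is $N$.
\item[(v)] Let $t(G)$ be the number of turning cells. A cell with two elbows is counted once.
\end{itemize}

Our main result is the following. \emph{Let $\pi$ be any chord diagram, rotated so that $\pi(N)=N$ if $N$ is odd. Its stationary weight is}
\begin{equation}\label{main}
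\boxed{\ \Psi_\pi=\sum_{G:\ \pi(G)=\pi}2^{\,t(G)-n}\ }
\end{equation}
\emph{where $G$ runs over admissible configurations. More generally, for the same $\pi$, the solution \eqref{psi} of \eqref{exchange} and \eqref{rotation} is}
\begin{equation}\label{maininh}
\psi_\pi=\sum_{G:\ \pi(G)=\pi}(A+B)^{t(G)-n}
\prod_{(i,j)\ \mathrm{straight}}(A+z_i-z_j)
\prod_{(i,j)\ \mathrm{empty}}(B-z_i+z_j).
\end{equation}
Each of the $n$ pipes leaving at the bottom has an elbow from left to bottom, and a cell contains at most one such elbow. Hence $t(G)\ge n$.

To restate \eqref{main} without weights, colour every turning cell black or white, and choose a coloured admissible configuration uniformly. Its chord diagram has the stationary law, after a uniform rotation if $N$ is odd.

A configuration is determined by its turning cells. For $N=4$ there are five admissible ones:
\[
\begin{array}{l|c|c}
\text{turning cells}&\pi(G)&2^{t(G)-2}\\ \hline
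(1,2),(3,4)&(12)(34)&1\\
(1,3),(2,4),(3,4)&(12)(34)&2\\
(1,4),(2,3)&(14)(23)&1\\
(1,3),(2,3),(2,4)&(14)(23)&2\\
(1,3),(2,4)&(13)(24)&1
\end{array}
\]
They give the weights $3,3,1$. For $N=5$ the same five sets occur, together with $(1,3),(2,5),(3,4),(3,5)$. The latter contributes $4$ to $(12)(34)$, so the weights become $7,3,1$.

For even $N$, the first diagram that is not a rotated permutation diagram is $(12)(34)(56)$. Sort its configurations by the exit columns of pipes $1$ and $3$. The pairs $(2,4)$, $(2,5)$, $(3,4)$, $(3,5)$, $(4,5)$, $(5,4)$ contribute $1,2,10,12,12,26$. The total is $63$, the value found in \cite{GN}.

\subsection{Equivalence with the matrix product}

By \eqref{stat} it suffices to prove \eqref{maininh}. Let $w$ be a word for $\pi$, and consider a configuration on the $N\times N$ square that contributes to $Z(w)$.

We first show that pipe $i$ runs straight through the cells $(i,1),\dots,(i,i)$. Assume this for all rows below row $i$, and suppose that pipe $i$ makes its first turn in a column $j\le i$. All cells below it in that column are straight, so it leaves through the bottom of column $j$. By \eqref{pairs} it carries a letter $a_r$, and $b_r$ leaves through the right end of row $j$. But $b_r$ enters below row $i$ and never moves up. This contradiction proves the assertion by downward induction on $i$.

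The cells with $j\le i$ therefore contribute $D$, up to a fixed sign. They carry pipe $i$ to the entrance of row $i$ of the triangle. They also carry any pipe leaving the triangle downwards to the bottom of the same column. For odd $N$ the letter $c$ enters row $N$, so $(\gamma_N,\beta_N)=(0,c)$. Condition \eqref{pairs} now says exactly that the part $G$ inside the triangle is admissible and has $\pi(G)=\pi$. Conversely, each such $G$ extends uniquely to the square. Thus \eqref{psi} and \eqref{maininh} have the same terms, up to the sign $(-1)^k$ of a configuration with $k$ straight cells.

To compute this sign, order the letters as in $w_0$, with the vacancy smallest. Read the edge labels along a lattice path from the lower left to the upper right corner of the square. Along the left and top sides we read
\[
w_N\cdots w_1\,0\cdots0,
\]
and along the bottom and right sides we read
\[
\gamma_1\cdots\gamma_N\,\beta_N\cdots\beta_1 .
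\]
Move the first path to the second across one cell at a time. An empty or turning cell leaves the sequence unchanged. A straight cell exchanges two adjacent distinct symbols. Hence $k$ has the parity of the total number of inversions in the two sequences.

The first sequence contributes $\sgn(w)$ times a sign depending only on $N$. In the second, the pairs $(\gamma_m,\beta_m)$ with $m\le2n$ are a rearrangement of $(a_1,b_1),\dots,(a_n,b_n)$ and $n$ copies of $(0,0)$. Exchanging two different neighbouring pairs performs two adjacent transpositions of distinct symbols, one in $\gamma$ and one in $\beta$. So the parity of the second sequence also depends only on $N$.

It follows that $\sgn(w)(-1)^k$ is the same for all the configurations and diagrams under consideration. The two sides of \eqref{maininh} thus agree up to one overall sign. For a maximally crossing diagram at $A=B=1$ and $z=0$, the left-hand side is $1$ by \eqref{max} and the right-hand side is nonnegative. The sign is therefore $+$, which proves \eqref{maininh} and \eqref{main}.

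\section{Concluding remarks}\label{sec:conc}

We have written the stationary state of the Brauer loop model through conjugation matrices, and turned it into a counting rule for every chord diagram. Knutson and Zinn-Justin proved that $\Psi_\pi$ is the degree of the component of the Brauer loop scheme indexed by $\pi$ \cite{KZ1}. Formula \eqref{main} thus expresses each of these degrees as a sum of powers of two. For a permutation diagram, the first part of the argument in section \ref{sec:ref} freezes everything outside the upper right $n\times n$ square. What remains is a generic pipe dream of \cite{KZ3}, up to a reflection.

Some questions remain. The sum \eqref{main} is invariant under rotation of $\pi$ for even $N$, but we have no bijection explaining this. For $N=2n$ the total weight is known to be $\det\big[\binom{2i+2j+1}{2i}\big]_{0\le i,j<n}$ \cite{DZ}, which counts nonintersecting lattice paths. A direct correspondence between those paths and our configurations would be of interest. Finally, we have treated only the circle, and the Brauer chain with boundaries appears to require a replacement for the pairing \eqref{pairs}.

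\appendix
\section{Proof of equation (\ref{local})}\label{app:local}

Put $p=P_{12}$, $q=P_{10}$, $r=P_{20}$ and $u=x-x'$. With $g=qr$ we have $pq=rp=g$, $qp=pr=g^{-1}$, $pg=q$ and $gp=r$. The two sides of \eqref{local} expand to
\begin{align*}
&h(h^2g-hx'q-hxr+xx')-u(h^2q-hx'g-hxg^{-1}+xx'p),\\
&h(h^2g-hxq-hx'r+xx')-u(h^2r-hx'g-hxg^{-1}+xx'p).
\end{align*}
Their difference is $h^2(x-x'-u)(q-r)=0$.

\section{Proof of equation (\ref{sym})}\label{app:sym}

Call a family of polynomials $F(w)$, indexed by words, \emph{covariant} if $F(s_iw)=T_iF(w)$ for all $w$ and all $i<N$. Two covariant families that agree on one word agree everywhere. The family $Z$ is covariant by \eqref{cov}.

If $F$ is covariant, so is $w\mapsto F(w^{\alpha\beta})$, because exchanging letters commutes with exchanging positions. We also use an operation of Jucys--Murphy type. Let $p$ be the position of the letter $\alpha$ in $w$, let $t_{kp}$ exchange positions $k$ and $p$, and set
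\[
(X_\alpha F)(w)=z_pF(w)+h\sum_{k<p}F(t_{kp}w).
\]
This family is covariant too. If $p\ne i,i+1$, then $T_i$ commutes with $z_p$, and conjugation by $s_i$ permutes the $t_{kp}$ with $k<p$. If $p=i$, the relation $T_iz_i=z_{i+1}T_i+h$ gives
\[
T_i(X_\alpha F)(w)=z_{i+1}F(s_iw)+hF(w)+h\sum_{k<i}F(t_{k,i+1}s_iw)
=(X_\alpha F)(s_iw).
\]
The case $p=i+1$ follows from $T_i^2=1$.

Consider the covariant family
\[
W(w)=AZ(w)+(X_{a_1}Z)(w)-(X_{b_1}Z)(w)
+h\sum_{\alpha\in\{a_1,\dots,a_n,c\}}Z(w^{b_1\alpha}).
\]
When $w$ begins with $a_1b_1$, the term $\alpha=a_1$ cancels against the sum in $X_{b_1}Z$, and $W(w)$ is the bracket in \eqref{sym}. When $w=w_0$, the whole last sum cancels, and \eqref{base} gives
\begin{equation}\label{W0}
W(w_0)=\varepsilon\,x_{1,\ell+1}K_n .
\end{equation}

We next move the letter $a_1$ from position $1$ to position $n$. For $1\le d\le n$, mark one cell in each column $\ell+r$ with $2\le r\le n$. The mark is in row $r-1$ if $r\le d$, and in row $r$ if $r>d$. Let $Q_d$ be the product, over the square, of $h$ for a marked cell, $y_{ij}$ for a cell above a mark, and $x_{ij}$ for any other cell. Then
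\[
hQ_1=x_{1,\ell+1}K_n,\qquad Q_n=K_{n-1}.
\]
For $d\ge2$, the products $Q_{d-1}$ and $Q_d$ differ only in rows $d-1$ and $d$ of column $\ell+d$. There they have the factors $h\,y_{d-1,\ell+d}$ and $h\,x_{d,\ell+d}$, respectively. In every other column these two rows have entries of the same kind, and columns $d-1$ and $d$ contain only $x$'s. The product of the remaining factors is therefore $\tau_{d-1}$-invariant. Equation \eqref{T} now gives $Q_d=-T_{d-1}Q_{d-1}$. By covariance and \eqref{W0},
\[
W(w_*)=\pm hK_{n-1},\qquad w_*=a_2\cdots a_n\,a_1\,c\,b_1\cdots b_n .
\]

In $K_{n-1}$, the rows and the columns numbered $n,\dots,\ell+1$ contain only $x$'s. So $K_{n-1}$ is symmetric in $z_n,\dots,z_{\ell+1}$, and is fixed by $T_n,\dots,T_\ell$. These positions of $w_*$ hold $a_1$, $c$ and $b_1$, whence $W(w_*^{a_1b_1})=W(w_*)$. The covariant families $W(w^{a_1b_1})$ and $W(w)$ agree on $w_*$, and hence on every word.

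For a word beginning with $a_1b_1$, this says that $T_1W(w)=W(w)$. Since $1-T_1=(u_1-h)\partial_1$, we obtain $\partial_1W(w)=0$, which is \eqref{sym}.

\end{document}
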